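\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\renewcommand{\thesubsection}{\arabic{subsection}}

\newtheorem*{proposition*}{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}

\def\R{{\mathbb R}}
\def\ph{\varphi}
\def\x{\times}
\DeclareMathOperator{\Dens}{Dens}

\begin{document}
\title[Minimal geodesics on the space of densities]
{Minimal geodesics of incomplete Fisher--Rao type metrics on the space of smooth densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diffeomorphism invariant Riemannian metrics on the smooth positive densities of a closed manifold of dimension at least two depend on two functions of the total volume. Bruveris and Michor showed that minimal geodesics exist between all pairs of points if volume zero and volume infinity are both infinitely far away. Here we replace this hypothesis by a necessary and sufficient condition, with no assumption on the asymptotic behaviour of the two functions. We also compute the geodesic distance and the metric completion of every such metric, and give a condition, with optimal constant, for the uniqueness of geodesics.
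\end{abstract}

\maketitle

\subsection{Introduction}
Let $M$ be a closed manifold of dimension at least two. By \cite{BBM}, a smooth Riemannian metric on the space $\Dens_+(M)$ of smooth positive densities which is invariant under diffeomorphisms can be written as
\begin{equation}\label{metric}
G_\mu(\alpha,\beta)=C_1(m)\int_M\frac\alpha\mu\,\frac\beta\mu\,\mu+C_2(m)\int_M\alpha\cdot\int_M\beta\,,\qquad m=\mu(M)\,.
\end{equation}
Bruveris and Michor \cite{BM} wrote $G$ as a warped product over an interval. They proved that any two points are joined by a minimal geodesic if this interval is the whole line. This excludes many natural metrics, among them the Fisher--Rao metric $C_1=1$, $C_2=0$, for which the conclusion is nevertheless true; see \cite{BLLM}. We determine all pairs $(C_1,C_2)$ for which it is true.

Sufficient conditions for the existence of minimal geodesics in incomplete manifolds, in terms of convexity of the boundary, were given in \cite{BGS}. For exact cones the answer is classical \cite[Chap.~I.5]{BH}. The winding of geodesics around conical and cuspidal points was studied in \cite{GL}. Metric completions for certain classes of volume dependent conformal factors were found in \cite{CR} and \cite{Kawai}. Closest in form to our result is the characterization by Flores and S\'anchez \cite{FS} of the geodesically connected generalized Robertson--Walker spacetimes. It concerns Lorentzian metrics and does not involve minimality, but it too compares a local quantity at an end of the interval with a global one and with the diameter of the fibre.

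\subsection{The setting}\label{setting}
From now on $M$ is any compact manifold of positive dimension, possibly with corners, and $C_1,C_2$ are smooth functions on $\R_{>0}$ with $C_1>0$ and $C_1+mC_2>0$. Fix a smooth positive probability density $\mu_0$ and let $S$ be the unit sphere of $L^2(\mu_0)$. We use the coordinates of \cite{BM},
\[
s=\int_1^m\sqrt{C_1(t)/t+C_2(t)}\,dt\in I=(W_-,W_+)\,,\qquad \ph=\sqrt{\frac{\mu}{m\mu_0}}\,.
\]
They identify $\Dens_+(M)$ with $I\x(S\cap C^\infty_{>0})$ and the metric \eqref{metric} with
\[
ds^2+\rho(s)^2\langle d\ph,d\ph\rangle\,,\qquad \rho=2\sqrt{mC_1}\,,\qquad
\rho'=\frac{d\rho}{ds}=\frac{C_1+mC_1'}{\sqrt{C_1(C_1+mC_2)}}\,.
\]
Up to a translation of $s$, every smooth positive function $\rho$ on an open interval occurs: choose an increasing diffeomorphism $m\mapsto s$ and solve for $C_1$ and $C_2$.

Let $X$ be one of $S$, $S\cap C^\infty$ and $S\cap C^\infty_{>0}$. The \emph{angle} between two points $(s_0,\ph_0)$ and $(s_1,\ph_1)$ of $I\x X$ is $\theta=\arccos\langle\ph_0,\ph_1\rangle$. The angles which occur form the interval $[0,\pi]$ in the first two cases and $[0,\pi/2)$ in the third. In each case $X$ contains a unit speed great circle arc $\sigma:[0,\theta]\to X$ from $\ph_0$ to $\ph_1$.

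By the geodesic equation in \cite{BM}, see also \cite[Chap.~7]{ONeill}, the geodesics are the curves $(s,\sigma(\vartheta))$, where $\sigma$ is a unit speed great circle and $(s,\vartheta)$ is a geodesic of the surface
\[
\Sigma=(I\x\R,\;ds^2+\rho^2d\vartheta^2)\,.
\]
At unit speed these satisfy $\rho^2\vartheta_t=c$ and $s_{tt}=c^2\rho'/\rho^3$, where $c$ is Clairaut's constant. We call $I\x X$ \emph{convex} if any two of its points are joined in $I\x X$ by at least one minimal geodesic.

\subsection{Overview}\label{overview}
A \emph{finite end} is an endpoint $e\in\R$ of $I$. Let $\bar I$ be the closure of $I$ in $\R$, and put $\rho(e)=\liminf_{s\to e}\rho(s)\in[0,\infty]$. Then $\rho$ is lower semicontinuous on $\bar I$. We write $[u,v]$ and $(u,v]$ for the intervals between $u$ and $v$ in either order, and integrals over them are unoriented. For $c\ge0$, $u\in\bar I$ and $v\in I$ let
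\[
w_c=\sqrt{(1-c^2/\rho^2)_+}\,,\qquad c_{u,v}=\min_{[u,v]}\rho\,,\qquad J(u,v)=2\int_{[u,v]}w_{c_{u,v}}\,ds\,.
\]
A point $b\in I$ is \emph{admissible} for the finite end $e$ if $\rho>\rho(e)$ on $(e,b]$. For such $b$ we define
\begin{equation*}\tag{a}
\begin{aligned}
\Theta_e(b)&=\sup_{u\in(e,b]}\frac{J(e,b)-J(u,b)}{c_{u,b}-\rho(e)}\,,\\
\Lambda_e&=\inf\Big\{\frac{J(e,u)}{\rho(e)-c_{e,u}}\;:\;u\in I,\ c_{e,u}<\rho(e)\Big\}\,,
\end{aligned}
\end{equation*}
with $\inf\emptyset=\infty$. Taking $u=b$ shows that $\Theta_e(b)>0$. The \emph{aperture} of $e$ is $\Theta_e=\inf_b\Theta_e(b)$. If $e$ has no admissible points we put $\Theta_e=\Lambda_e=\infty$. Roughly speaking, for angles above $\Theta_e$ it pays to pass through the end, while for angles above $\Lambda_e$ a detour through a narrower part of the space is shorter still.

The main theorem, in Sect.~\ref{existence}, decides convexity for all three choices of $X$. For densities it says:
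\begin{equation*}\tag{b}\boxed{\;
\Dens_+(M)\text{ is convex}\iff \Theta_e\ge\min\big(\tfrac\pi2,\Lambda_e\big)\text{ for each finite end }e.
\;}\end{equation*}
The theorem of \cite{BM} is the case without finite ends. The proof rests on a formula for the distance, derived in Sect.~\ref{distance}. We evaluate the aperture in Sect.~\ref{aperture}. In Sect.~\ref{completion} we show that shortest paths always exist in the metric completion, and Sect.~\ref{uniqueness} treats uniqueness. The closing examples show that $\Lambda_e$ cannot be omitted from (b): convexity is not determined by the behaviour of $C_1$ and $C_2$ near $0$ and $\infty$.

\subsection{The geodesic distance}\label{distance}
Fix $s_0,s_1\in I$ and $\theta\ge0$. For $u\in\bar I$ let $\nu(u)=\min(c_{u,s_0},c_{u,s_1})$ and
\[
L(u,c)=c\,\theta+\int_{[u,s_0]}w_c\,ds+\int_{[u,s_1]}w_c\,ds\,,\qquad
\ell(u)=\max_{0\le c\le\nu(u)}L(u,c)\,.
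\]
The functions $\nu$ and $L$ are continuous, also at the finite ends, and hence so is $\ell$. Since $\ell(u)\ge L(u,0)\ge|u-s_0|$, the function $\ell$ has a minimum on $\bar I$, which equals $\inf_I\ell$.

For $0\le c\le\rho$ put $q_c=c/(\rho^2w_c)\in[0,\infty]$. This is increasing in $c$, and for $c<\rho$ we have $\partial_cw_c=-q_c$ and $1/w_c=w_c+cq_c$. Thus, for $u\in I$, the function $L(u,\cdot)$ is concave on $[0,\nu(u)]$, and for $c<\nu(u)$
\[
\partial_cL(u,c)=\theta-\Psi(u,c)\,,\qquad\text{where}\quad\Psi(u,c)=\int_{[u,s_0]}q_c\,ds+\int_{[u,s_1]}q_c\,ds\,.
\]

\begin{proposition*}
The distance between two points $(s_0,\ph_0)$, $(s_1,\ph_1)$ of $I\x X$ with angle $\theta$, and also the distance between $(s_0,0)$ and $(s_1,\theta)$ in $\Sigma$, is
\begin{equation*}\tag{c}\boxed{\;
D(s_0,s_1,\theta)=\min_{u\in\bar I}\;\max_{0\le c\le\nu(u)}L(u,c)\,.
\;}\end{equation*}
The two points are joined by a minimal geodesic if and only if the minimum is attained at some $u\in I$.
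\end{proposition*}

That the distance depends on the fibre only through $\theta$ is a general property of warped products; see \cite{AB}. The lower bound below is the classical calibration associated with Clairaut's integral.

\begin{proof}
Let $(s(t),\ph(t))$ be a piecewise smooth curve between the two points, and let $u$ be a value of $s(t)$ at which $\rho(s(t))$ is smallest. Then $\nu(u)=\rho(u)$. For $0\le c\le\rho(u)$ the Cauchy--Schwarz inequality gives
\[
\sqrt{s_t^2+\rho^2\|\ph_t\|^2}\ge c\,\|\ph_t\|+w_c(s)\,|s_t|\,.
\]
Integrating, we see that the length is at least $L(u,c)$, and hence at least $\ell(u)$. The same argument applies in $\Sigma$.

Conversely, let $u\in I$. If $\Psi(u,\nu(u))>\theta$, then by monotone convergence and continuity there is $c\in[0,\nu(u))$ with $\Psi(u,c)=\theta$. Otherwise put $c=\nu(u)$. Starting at $(s_0,0)\in\Sigma$, let $s$ run from $s_0$ to $u$ and then from $u$ to $s_1$, with $d\vartheta=q_c|ds|$. In the interior of each of these two legs we have $\rho>c$, because $q_c$ is not integrable near an interior minimum of $\rho$ with value $c$. So each leg is a geodesic with Clairaut constant $c$ and finite length $\int(w_c+cq_c)\,ds$. It stays in a compact set, so it is smooth up to its endpoints. If $\Psi(u,c)<\theta$, then $c=\nu(u)$, and the curve meets a level of $s$ at which $\rho=c$. There we insert an arc along which $s$ is constant and $\vartheta$ increases by $\theta-\Psi(u,c)$.

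The resulting curve lies in $I\x[0,\theta]$, ends at $(s_1,\theta)$, and has length $L(u,c)\le\ell(u)$. The map $(s,\vartheta)\mapsto(s,\sigma(\vartheta))$ takes it to a curve of the same length in $I\x X$. This proves (c).

If $u\in I$ minimizes $\ell$, this curve is a shortest curve in $\Sigma$. So it is a geodesic, and its image is a minimal geodesic in $I\x X$. If a minimal geodesic exists, the first paragraph yields $u\in I$ with $\ell(u)\le D$.
\end{proof}

For two densities of equal volume the maximum in (c) can be dropped.

\begin{lemma*}
Let $s_0=s_1=b$ and $E(u)=c_{u,b}\,\theta+J(u,b)$. Then
\[
D(b,b,\theta)\le E(u)\le\ell(u)\qquad\text{for all }u\in\bar I\,.
\]
\end{lemma*}

\begin{proof}
We have $E(u)=L(u,\nu(u))$. So $E$ is continuous and $E\le\ell$, and it is enough to prove the first inequality for $u\in I$. Among the minimum points of $E$ on $[u,b]$ let $v$ be the one closest to $b$, and let $c=c_{v,b}$. We claim that $\Psi(v,c)\le\theta$. Then $L(v,\cdot)$ is nondecreasing on $[0,c]$, and $D\le\ell(v)=E(v)\le E(u)$.

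The claim is clear if $v=b$. Otherwise let $v'\in(v,b]$ and $c'=c_{v',b}$. Then $c'>c$, since $c'=c$ would give $E(v')\le E(v)$. By concavity $w_c-w_{c'}\ge(c'-c)q_c$ on $[v',b]$. Therefore
\[
0\le E(v')-E(v)\le(c'-c)\Big(\theta-2\int_{[v',b]}q_c\,ds\Big)\,.
\]
Dividing by $c'-c$ and letting $v'\to v$ proves the claim.
\end{proof}

\subsection{Existence of minimal geodesics}\label{existence}
We can now prove the main result.

\begin{theorem*}
Let $\theta>0$ be an angle which occurs in $I\x X$. The following are equivalent.
\begin{enumerate}
\item There are two points of $I\x X$ with angle at most $\theta$ which are not joined by a minimal geodesic.
\item There are two such points with the same value of $s$.
\item There are a finite end $e$ and a point $b$ admissible for $e$ such that $\Theta_e(b)\le\theta$ and $\Theta_e(b)<\Lambda_e$.
\end{enumerate}
In particular \textup{(b)} holds, and each of $I\x S$ and $I\x(S\cap C^\infty)$ is convex if and only if \textup{(3)} fails for $\theta=\pi$.
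\end{theorem*}

\begin{proof}
The implication (2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3). Let the two points have first coordinates $s_0,s_1$ and angle $\tau\le\theta$, and form $L$ and $\ell$ with $\tau$ in place of $\theta$. By the proposition there is a finite end $e$ with
\begin{equation*}\tag{d}
D(s_0,s_1,\tau)=\ell(e)<\ell(u)\qquad\text{for all }u\in I\,.
\end{equation*}
After reflecting $I$ and exchanging the points if necessary, we have $e<s_0\le s_1$. Put $c_0=\rho(e)$. Note that $L(u,c)\le L(e,c)$ for all $c\geq0$ and $u\in[e,s_1]$.

If $\rho$ attained its minimum over $[e,s_1]$ at a point $u\ne e$, then $\nu(u)=\nu(e)$ and so $\ell(u)\le\ell(e)$, contradicting (d). Hence all points of $(e,s_1]$ are admissible and $\nu(e)=c_0$.

Let $\psi(b)=\int_e^bq_{c_0}\,ds$. We claim that $\psi(s_0)+\psi(s_1)\le\tau$. Otherwise $\Psi(u,c_0)>\tau$ for some $u\in(e,s_0)$. The concave function $L(u,\cdot)$ then has its maximum in $[0,c_0]$, and again $\ell(u)\le\ell(e)$. So for $b\in(e,s_0]$ we may define
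\[
\tau_b=\tau-\psi(s_0)-\psi(s_1)+2\psi(b)\in[0,\tau]\,.
\]
Join $(s_0,0)$ to the level $s=b$ in $\Sigma$ by the arc with $d\vartheta=q_{c_0}|ds|$, and join $(s_1,\tau)$ to it by the arc with $d\vartheta=-q_{c_0}|ds|$. The two new endpoints differ by $\tau_b$ in $\vartheta$. The triangle inequality gives
\[
L(e,c_0)\le D(s_0,s_1,\tau)\le D(b,b,\tau_b)+\sum_{i=0,1}\int_b^{s_i}(w_{c_0}+c_0q_{c_0})\,ds\,.
\]
Subtracting the integrals and using the lemma we obtain
\begin{equation*}\tag{e}
c_0\tau_b+J(e,b)\le D(b,b,\tau_b)\le c_{u,b}\,\tau_b+J(u,b)\qquad\text{for all }u\in I\,.
\end{equation*}
Taking $u\in(e,b]$ shows that $\Theta_e(b)\le\tau_b\le\theta$.

If $c_0=0$, then $\Lambda_e=\infty$ and (3) holds. Let $c_0>0$, and let $u\in I$ satisfy $c_{e,u}<c_0$. Then $u>s_0$, $c_{u,s_0}=c_{e,u}$ and $J(u,s_0)\le J(e,u)$. So (e) with $b=s_0$ gives $(c_0-c_{e,u})\tau_{s_0}\le J(e,u)$. Thus $\tau_{s_0}\le\Lambda_e$. Since $\psi$ is now strictly increasing, every $b\in(e,s_0)$ satisfies $\Theta_e(b)\le\tau_b<\tau_{s_0}\le\Lambda_e$.

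(3)$\Rightarrow$(2). We may assume $e<b$. Put $c_0=\rho(e)$, $\tau=\Theta_e(b)$ and $\delta=J(e,b)>0$. Choose $x_n\in(e,b)$ with $x_n\to e$, and let $b_n$ be a minimum point of $\rho$ on $[x_n,b]$. Then $\rho(b_n)=c_{b_n,b}\to c_0$. Since $b$ is admissible, $b_n\to e$, and we may assume $b_n<b$. Let
\[
E_n(u)=c_{u,b_n}\tau+J(u,b_n)\,.
\]
We show that, for large $n$, we have $E_n(u)>E_n(e)$ for all $u\in I$. For two points with $s=b_n$ and angle $\tau$ the lemma then gives $\ell(u)>D$ for all $u\in I$, and (2) follows from the proposition.

Let $u\le b_n$. Then $c:=c_{u,b_n}=c_{u,b}>c_0$, and by (a)
\[
J(e,b_n)-J(u,b_n)=J(e,b)-J(u,b)-2\int_{b_n}^b(w_{c_0}-w_c)\,ds<(c-c_0)\tau\,.
\]
This is the required inequality.

Let $b_n\le u\le b$. Then $c_{u,b_n}=\rho(b_n)$, so $E_n(u)\ge E_n(b_n)>E_n(e)$.

Let $u>b$, and put $c=c_{u,b_n}\le\rho(b_n)$. If $c\ge c_0$, then
\[
E_n(u)-c_0\tau\ge J(b_n,b)\,,
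\]
and $J(b_n,b)\to\delta$. If $c<c_0$, then $c=c_{e,u}$, so $(c_0-c)\tau\le(\tau/\Lambda_e)J(e,u)$ by (a). Moreover $J(u,b_n)\ge J(e,u)-2(b_n-e)$ and $J(e,u)\ge\delta$. Hence
\[
E_n(u)-c_0\tau\ge(1-\tau/\Lambda_e)\,\delta-2(b_n-e)\,.
\]
Both lower bounds are independent of $u$ and have positive limits, whereas $E_n(e)-c_0\tau=J(e,b_n)\to0$. This proves (2).

The last assertions follow by letting $\theta$ run through $(0,\pi/2)$, or by taking $\theta=\pi$.
\end{proof}

The proof uses only that any two points of $X$ are joined by a minimal geodesic of $X$. So the equivalence holds for every Riemannian warped product over an open interval whose fibre has this property, with the distance in the fibre as the angle.

\subsection{The aperture of an end}\label{aperture}
In the following we use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{proposition*}
Let $e$ be a finite end which has admissible points.
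\begin{enumerate}
\item Let $\rho(e)=0$, and let $k$ and $K$ be the lower and upper limit of $\rho(s)/|s-e|$ at $e$. Then $\Lambda_e=\infty$ and
\[
\max\Big(\frac2k,\frac\pi K\Big)\le\Theta_e\le\frac\pi k\,.
\]
If $1/\rho$ is integrable near $e$, then $\Theta_e=2/k$.
\item Let $\rho(e)>0$. Then $\Lambda_e>0$. If $(\rho-\rho(e))^{-1/2}$ is not integrable near $e$, then $\Theta_e=\infty$. If it is integrable, then
\[
\Theta_e=\limsup_{u\to e}\frac{J(e,u)}{\rho(u)-\rho(e)}\,,
\]
and this is $0$ if in addition $\rho$ is monotone near $e$.
\end{enumerate}
\end{proposition*}

\begin{proof}
We may assume $e=W_-=0$. Let $b$ be admissible, $0<u\le b$ and $c=c_{u,b}$. Denote by $Q$ the quotient in the definition of $\Theta_e(b)$.

(1) The set defining $\Lambda_e$ is empty. We have $Q=\frac2c\int_0^bh\,ds$, where $h=1$ on $(0,u)$ and $h=1-w_c$ on $[u,b]$. So $Q\ge2u/\rho(u)$, which gives $\Theta_e\ge2/k$. For $\lambda>0$ let
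\[
h_\lambda(s)=1-\sqrt{\big(1-c^2/(\lambda s)^2\big)_+}\,,\qquad\text{so that}\quad\frac2c\int_0^\infty h_\lambda\,ds=\frac\pi\lambda\,.
\]
If $\lambda<k$, choose $b$ so that $\rho\ge\lambda s$ on $(0,b]$. Then $c\ge\lambda u$ and $h\le h_\lambda$, so $\Theta_e(b)\le\pi/\lambda$. If $\lambda>K$ and $b$ is arbitrary, then $\rho\le\lambda s$ on some interval $(0,b_1]\subset(0,b]$, and there $h\ge h_\lambda$. As $u\to0$ we have $c\to0$, and by scaling $\frac2c\int_0^{b_1}h_\lambda\,ds\to\pi/\lambda$. So $\Theta_e(b)\ge\pi/\lambda$.

On $[u,b]$ we have $1-w_c\le c^2/\rho^2\le c/\rho$. Hence $Q\le2\sup_{(0,b]}(s/\rho)+2\int_0^bds/\rho$. If $1/\rho$ is integrable, this bound tends to $2/k$ as $b\to0$.

(2) Put $c_0=\rho(e)$. From (a) we get $\Lambda_e\ge J(e,b)/c_0>0$. Let $\psi(b)=\int_0^bq_{c_0}\,ds$. It is finite if and only if $(\rho-c_0)^{-1/2}$ is integrable, since the two integrands are comparable where $\rho\le2c_0$ and bounded elsewhere. We have
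\[
Q=\frac{J(e,u)}{c-c_0}+2\int_u^b\frac{c+c_0}{\rho^2(w_{c_0}+w_c)}\,ds\,.
\]
The integrand lies between $q_{c_0}$ and $(1+\rho(b)/c_0)\,q_{c_0}$. In particular $\Theta_e(b)\ge2\psi(b)$, which settles the non-integrable case.

Let $R(u)=J(e,u)/(\rho(u)-c_0)$. The first term of $Q$ lies between $R(u)$ and $R(u')$, where $u'\in[u,b]$ satisfies $\rho(u')=c$. Thus
\[
\sup_{(0,b]}R\le\Theta_e(b)\le\sup_{(0,b]}R+2\big(1+\rho(b)/c_0\big)\psi(b)\,.
\]
Letting $b\to0$ along a sequence with $\rho(b)\to c_0$ gives the formula. If $\rho$ is monotone near $0$, then $w_{c_0}=(\rho^2-c_0^2)q_{c_0}/c_0$ implies $R(u)\le2(1+\rho(u)/c_0)\psi(u)\to0$.
\end{proof}

Inserting these values into (b) gives the following criterion. It applies, for instance, to all rational functions $C_1$ and $C_2$.

\begin{corollary*}
Suppose that near each finite end $mC_1(m)$ is monotone and
\[
k=\lim\frac{|C_1+mC_1'|}{\sqrt{C_1(C_1+mC_2)}}\in[0,\infty]
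\]
exists. Then $\Dens_+(M)$ fails to be convex if and only if one of the following holds at some finite end $e$:
\begin{enumerate}
\item $mC_1(m)\to0$ and $k>2$.
\item $\rho>\rho(e)>0$ near $e$, and $\int(\rho-\rho(e))^{-1/2}\,ds$ converges at $e$.
\end{enumerate}
\end{corollary*}

\subsection{The metric completion}\label{completion}
Let $\bar X$ be the closure of $X$ in $S$, that is, either $S$ or its nonnegative part. The function $D$ is $1$-Lipschitz in $s_0$ and in $s_1$, so it extends to $s_0,s_1\in\bar I$. By passing to the limit from $I\x S$ it defines a pseudometric $d$ on $\bar I\x\bar X$. The next result is of the same kind as those in \cite{CR} and \cite{Kawai}; it allows $\rho$ to oscillate arbitrarily at the ends.

\begin{theorem*}
The metric completion of $I\x X$ is obtained from $(\bar I\x\bar X,d)$ by collapsing $\{e\}\x\bar X$ to a point for each finite end with $\rho(e)=0$. Any two points of the completion are joined by a shortest path.
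\end{theorem*}

\begin{proof}
For $u\in I$ we have
\[
|s_0-s_1|\le D(s_0,s_1,\theta)\le|s_0-u|+|s_1-u|+\rho(u)\theta\,.
\]
If $\rho\ge\delta$ on the $\varepsilon$-neighbourhood of $s_0$, then also $D\ge\min(\varepsilon,\delta\theta)$, since a curve either leaves this neighbourhood or stays in it. These bounds extend to $s_0,s_1\in\bar I$. They show that $d=0$ exactly when $s_0=s_1$ and either $\theta=0$ or $\rho(s_0)=0$. The upper bound, with $u$ near $s_0$, shows that convergence in the product topology implies convergence for $d$. In particular $I\x X$ is dense.

Let $(s_n,\ph_n)$ be a Cauchy sequence. Then $s_n$ converges to some $s\in\bar I$. If $\rho(s)=0$, the sequence converges to the collapsed point. Otherwise $\rho$ has a positive lower bound near $s$, so $\ph_n$ is a Cauchy sequence in $\bar X$, and again the sequence converges.

Given two points of the completion, let $\sigma$ be a shortest great circle arc in $\bar X$ between their second components. The curves of Sect.~\ref{distance}, extended by radial segments if an endpoint lies over a finite end, give a minimizing sequence in $\bar I\x\sigma([0,\theta])$. The coordinate $s$ is bounded along this sequence, so the curves stay in a compact subset of the completion. The Arzel\`a--Ascoli theorem and the lower semicontinuity of length give a shortest path.
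\end{proof}

\subsection{Uniqueness of geodesics}\label{uniqueness}
By \cite{BM} the sectional curvature is $-\rho''/\rho$ on planes containing $\partial_s$ and $(1-\rho'^2)/\rho^2$ on planes tangent to the sphere. The next hypothesis says that the first exceeds the second by at most $3/\rho^2$.

\begin{theorem*}
Suppose that $\rho'^2-\rho\rho''\le4$ on $I$. Then two densities are joined by at most one geodesic in $\Dens_+(M)$, up to parametrization. If moreover $\rho(e)=0$ at each finite end, they are joined by exactly one, and it is minimal. Both statements fail if $4$ is replaced by a larger constant.
\end{theorem*}

\begin{proof}
A geodesic with $c=0$ is radial, and its endpoints have angle $0$. Otherwise we may assume $c>0$, so that $\vartheta$ increases from $0$. Since $\cos\vartheta=\langle\ph_0,\ph\rangle>0$ along the geodesic, $\vartheta$ runs through $[0,\theta]$, where $\theta\in(0,\pi/2)$ is the angle of the endpoints. These also determine $\sigma$.

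We use the classical Binet substitution $y=\int ds/\rho^2$. Then $dy/d\vartheta=s_t/c$, and so
\[
\frac{d^2y}{d\vartheta^2}=F(y):=\frac{\rho'}{\rho}\,,\qquad \frac{dF}{dy}=\rho\rho''-\rho'^2\ge-4\,.
\]
This equation does not contain $c$. For the difference $z$ of two solutions with the same boundary values, Wirtinger's inequality gives
\[
\frac{\pi^2}{\theta^2}\int_0^\theta z^2\,d\vartheta\le\int_0^\theta z_\vartheta^2\,d\vartheta=-\int_0^\theta z\,z_{\vartheta\vartheta}\,d\vartheta\le4\int_0^\theta z^2\,d\vartheta\,.
\]
Since $\theta<\pi/2$, we get $z=0$.

For existence it suffices, by (b) and Sect.~\ref{aperture}, to show that $K\le2$ at each finite end. Assume $e=W_-=0$. The function $g=(\rho'^2-4)/\rho^2$ has derivative $2\rho'(\rho\rho''-\rho'^2+4)/\rho^3$, so it is nondecreasing where $\rho'>0$. Hence, once $\rho'>2$ holds at a point, it holds at all larger points. So either $\rho'\le2$ near $0$, and then $\rho\le2s$ near $0$, or $\rho'>2$ on all of $I$. In the second case $\rho\to0$ at $0$, and $\rho'^2\le4+g(b)\rho^2$ on $(0,b]$, so $\rho'\to2$. In both cases $K\le2$.

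Finally let $\lambda>4$. For $\rho=\sqrt\lambda\,s$ on $(0,\infty)$ we have $\rho'^2-\rho\rho''=\lambda$ and $\Theta_0=\pi/\sqrt\lambda<\pi/2$, so minimal geodesics need not exist. For $\rho=\exp(-\lambda s^2/2)$ on $\R$ we have $\rho'^2-\rho\rho''=\lambda\rho^2\le\lambda$. Along the geodesic $s=0$ the curvature of $\Sigma$ is $\lambda$, so this geodesic is not minimal beyond the angle $\pi/\sqrt\lambda$. Two densities with $s=0$ and a larger angle are therefore joined by a minimal geodesic which leaves $s=0$. Its image under $s\mapsto-s$ is a second one.
\end{proof}

\subsection{Example}
Let $C_1=m^p$ and $C_2=\lambda m^{p-1}$ with $\lambda>-1$. For $p=-1$ there is no finite end. Otherwise the space is a cone with $k=|p+1|/\sqrt{1+\lambda}$. So $\Dens_+(M)$ is convex if and only if $(p+1)^2\le4(1+\lambda)$, in agreement with the classical description of geodesics in cones. For $C_2=0$ this is the range $-3\le p\le1$.

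\subsection{Example}
The metric with $C_1=C_2=1$ is one of the incomplete examples in \cite{BM}. Its only finite end is $m=0$, where $\rho=2\sqrt m$ vanishes, and
\[
\rho'^2-\rho\rho''=\frac{1+2m}{(1+m)^2}\le1\,.
\]
So any two densities are joined by exactly one geodesic, and it is minimal.

\subsection{Example}
Let $C_1=(1+m^p)/m$ with $p>0$, and $C_2=(1-C_1)/m$. After a translation, $s=2\sqrt m$ and $I=(0,\infty)$. We have $\rho(0)=2$ and $\rho-2\sim(s/2)^{2p}$. The completion contains a copy of $\bar X$ at volume zero, and $\Dens_+(M)$ is convex if and only if $p\ge1$.

\subsection{Example}\label{oscillating}
Let $I=(0,\infty)$. Choose a smooth function $\chi:I\to[0,1]$ which equals $1$ at the points $2^{-n}$, $n\ge4$, and vanishes outside the intervals $|s-2^{-n}|\le8^{-n}$, $n\ge4$. For $0<k<\infty$ define $\rho$ by
\[
\frac1{\rho(s)}=1+\frac{\chi(s)}{ks}\,.
\]
Then $\liminf_{s\to0}\rho/s=k$ and $1/\rho$ is integrable near $0$, so $\Theta_0=2/k$. The cone $\rho=ks$ has $\Theta_0=\pi/k$. Thus both bounds in $2/k\le\Theta_e\le\pi/k$ are attained. An end with $\rho(e)=0$ never obstructs convexity of $\Dens_+(M)$ if $k\le4/\pi$, always does so if $k>2$, and can do either for each $k\in(4/\pi,2]$.

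\subsection{Example}
With $I$ and $\chi$ as in Sect.~\ref{oscillating}, let $\rho=2-\chi(s)(1-2s)$. Then $\rho(0)=1$, and near $0$ we have $\rho-1\ge2s$, with equality at the points $2^{-n}$. Since $w_1=\sqrt3/2$ where $\chi=0$, we have $J(0,u)=\sqrt3\,u+O(u^3)$. Sect.~\ref{aperture} gives $\Theta_0=\sqrt3/2<\pi/2$. As $\rho>1$ on $I$, we have $\Lambda_0=\infty$, and $\Dens_+(M)$ is not convex.

Now change $\rho$ inside $[3/20,1/4]$, keeping it smooth and positive, so that $\rho(1/5)=1/2$. The aperture is unchanged. Taking $u=1/5$ in (a) gives $\Lambda_0\le4/5<\Theta_0$, so the new metric is convex. The two metrics differ only on a compact range of volumes.

\end{document}
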